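\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\cat}{\mathbf}
\newcommand{\inprod}[2]{\langle #1\,|\,#2 \rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{Axioms for the groupoid of Hilbert spaces and unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Five axioms on a groupoid with a sum and a product characterise the unitary maps between real or complex Hilbert spaces.
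  No dagger, addition of morphisms, or irreversible morphism is taken as primitive: linearity and the inner product are consequences.
  Without the one axiom that asks for a superposition, the only further models are permutations with phases.
  A variant of the axioms characterises finite-dimensional unitaries.
\end{abstract}
\maketitle

A closed quantum system evolves by unitary maps, and a quantum circuit is a unitary map assembled from smaller ones by composition, direct sum, and tensor product.
Permutations can be assembled in the same three ways, and they describe classical reversible computation.
The structure common to both is that of a rig groupoid~\cite{laplaza,squareroots}.
What singles out the unitaries among all rig groupoids?
Heunen and Kornell answered the corresponding question for bounded linear maps~\cite{heunenkornell}.
Their idea is that directed colimits produce both a complete orthomodular lattice and an infinite orthonormal family, so that Sol\`er's Theorem~\cite{soler} supplies all of the analysis.
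However, their characterisation and its successors~\cite{contractions,finitecontractions,lacktobin,pasekavetterlein} take adjoints as given, and they obtain linearity from irreversible morphisms such as projections and zero maps.
This leaves open the reversible case, in which there are no such morphisms and the adjoint is merely the inverse.
Here we settle that case.
We reach Sol\`er's Theorem by the route of Heunen and Kornell, after extracting the missing linear structure from the symmetry that exchanges two copies of a system.

\section*{Axioms}

Let $\cat U$ be a groupoid, that is, a category in which every morphism is invertible.
One axiom equips $\cat U$ with structure.
\begin{enumerate}
  \item[(R)]
    The groupoid is a \emph{rig groupoid}.
    It has symmetric monoidal structures $(\oplus,0)$ and $(\otimes,I)$, and natural isomorphisms $(A \oplus B) \otimes K \simeq (A \otimes K) \oplus (B \otimes K)$ and $0 \otimes K \simeq 0$, subject to Laplaza's coherence conditions~\cite{laplaza}.
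\end{enumerate}

The other four concern the ways in which one object occurs as a summand of another.
An \emph{embedding} $A \emb H$ is a pair $(B,u)$ of an object $B$ and a morphism $u \colon A \oplus B \to H$, where $(B,u)$ and $(B',u')$ are identified if $u = u' \circ (\id_A \oplus w)$ for some $w \colon B \to B'$.
Embeddings compose by
\begin{equation}\label{eq:composition}
  (C,v) \circ (B,u) = \big(B \oplus C,\; v \circ (u \oplus \id_C)\big),
\end{equation}
where, as usual, associators and unitors are omitted.
They form a category $\cat E$, which we assume to be locally small.
The sum and the product of $(B,u) \colon A \emb H$ and $(B',u') \colon A' \emb H'$ are given by $u \oplus u'$ and $u \otimes u'$, with complementary objects $B \oplus B'$ and $(A \otimes B') \oplus (B \otimes A') \oplus (B \otimes B')$.
These operations make $\cat E$ a rig category, and taking $B=0$ gives a functor $\cat U \to \cat E$ that preserves the rig structure~\cite{informationeffects}.
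A \emph{state} of $H$ is an embedding $I \emb H$.
The \emph{coprojections} $i_1 \colon A \emb A \oplus B$ and $i_2 \colon B \emb A \oplus B$ are given by the identity and by the symmetry of $\oplus$.

\begin{enumerate}
  \item[(S)]
    The unit $I$ is \emph{simple} and \emph{separating}.
    Simple means that in every decomposition $I \simeq A_1 \oplus \cdots \oplus A_n$ exactly one summand is not isomorphic to $0$.
    Separating means that two morphisms $H \otimes K \to L$, or two embeddings $H \otimes K \emb L$, coincide if they agree on $x \otimes y$ for all states $x$ of $H$ and $y$ of $K$.

  \item[(E)]
    Parallel embeddings have \emph{equalisers} in $\cat E$, and sums preserve them: if $e$ is an equaliser of $f,g$ and $e'$ is an equaliser of $f',g'$, then $e \oplus e'$ is an equaliser of $f \oplus f'$ and $g \oplus g'$.

  \item[(C)]
    Every diagram of embeddings indexed by a directed partially ordered set has a \emph{colimit} in $\cat E$.

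  \item[(Q)]
    There is a \emph{superposition}: a state of $I \oplus I$ that factors through neither coprojection.
\end{enumerate}

Write $\cat{Unitary}_\RR$ and $\cat{Unitary}_\CC$ for the rig groupoids of real and complex Hilbert spaces and unitary maps.
Their embeddings are the linear isometries, and their states are the unit vectors.
The equaliser of $f$ and $g$ is $\ker(f-g)$, and a directed colimit is a completed union, so all five axioms hold.
Theorem~\ref{thm:main} says that there are no other models.
Theorem~\ref{thm:classical} lists the models of the first four axioms in which (Q) fails, and Theorems~\ref{thm:pythagorean} and~\ref{thm:finite} treat finite dimensions.

\section*{Context}

The closest earlier results are those of Heunen and Kornell on bounded maps~\cite{heunenkornell} and of Heunen, Kornell, and van der Schaaf on contractions~\cite{contractions}.
Axioms (S), (E), and (C) are adapted from the former, and the latter already uses a rig structure and an axiom resembling (Q).
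Di~Meglio and Heunen characterised finite-dimensional contractions, with an order-theoretic argument going back to DeMarr in the place of Sol\`er's Theorem~\cite{finitecontractions,demarr}; our last section borrows this idea.
Lack and Tobin~\cite{lacktobin} and Paseka and Vetterlein~\cite{pasekavetterlein} removed the tensor product from the axioms for bounded maps, but kept the dagger.
The construction of $\cat E$ is Quillen's~\cite{grayson}.
Huot and Staton~\cite{huotstaton} and Heunen and Kaarsgaard~\cite{informationeffects} used such completions to build isometries from unitaries, taking the unitaries as given.
That direct decompositions carry an orthomodular structure is an insight of Harding~\cite{harding}.

In quantum logic, linearity comes from the coordinatisation theorems of Birkhoff and von Neumann~\cite{birkhoffvonneumann} and Piron~\cite{piron}.
These require modularity or the covering law, a postulate that has long been regarded as hard to justify~\cite{wilce}.
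It has been derived from assumptions on ideal measurements~\cite{piron} and from transitivity assumptions on automorphisms~\cite{vetterlein}.
The main new step here is Proposition~\ref{prop:covering}, which derives it from the composition of systems.
Using symmetries to obtain vectors of equal length is an idea of Holland~\cite{holland}, Mayet~\cite{mayet}, and Aerts and Van Steirteghem~\cite{aerts}.
Lemma~\ref{lem:representation} follows the latter two works in using symmetries that fix a subspace pointwise.

\section*{Embeddings}

Until the last section we assume (R), (S), (E), and (C); we say explicitly when (Q) is added.
Before Lemma~\ref{lem:complete}, axiom (C) enters only through Lemma~\ref{lem:disjoint}.

By construction, there is exactly one embedding $o \colon 0 \emb B$ for each object $B$.
The coprojections are $i_1 = \id \oplus o$ and $i_2 = o \oplus \id$, and the embedding $(B,u)$ equals $u \circ i_1$.

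\begin{lemma}\label{lem:monic}
  Every embedding is monic, and $(B,u)$ is invertible if and only if $B \simeq 0$.
  The functor $\cat U \to \cat E$ identifies $\cat U$ with the groupoid of invertible embeddings.
\end{lemma}
\begin{proof}
  It suffices to show that $i_1$ is monic.
  Suppose $i_1 \circ f = i_1 \circ g$, that is, $f \oplus o = g \oplus o$, and let $e$ be an equaliser of $f$ and $g$.
  By (E), $e \oplus \id_0$ is an equaliser of two equal embeddings, and so is invertible.
  Hence $e$ is invertible and $f=g$.

  If $B \simeq 0$, then $(B,u)$ comes from a morphism of $\cat U$, and is invertible.
  Conversely, if $(B,u)$ has an inverse $(C,v)$, then $B \oplus C \simeq 0$ by~\eqref{eq:composition}.
  Then $I \simeq I \oplus B \oplus C$, and simplicity gives $I \not\simeq 0$ and hence $B \simeq 0$.
  The functor is faithful because $I$ is separating.
\end{proof}

For embeddings $f$ and $g$ into $H$, write $f \leq g$ if $f$ factors through $g$.
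Let $\Sub(H)$ be the resulting partial order of \emph{subobjects}, with least element $0$ and greatest element $1$.
We use the same letter for an embedding and its subobject.
The \emph{complement} of $f=(B,u)$ is $f^\perp = u \circ i_2 \colon B \emb H$; as a subobject it does not depend on the pair that represents $f$.
If $g=(C,v)$, then~\eqref{eq:composition} gives $(g \circ h)^\perp = v \circ (h^\perp \oplus \id_C)$.
Restricting to the two summands shows that
\begin{equation}\label{eq:complement}
  g \circ h^\perp \leq (g \circ h)^\perp
  \qquad\text{and}\qquad
  g^\perp \leq (g \circ h)^\perp .
\end{equation}
So complementation is a well-defined order-reversing map on $\Sub(H)$.
It is an involution by the symmetry of $\oplus$.
Call $p$ and $q$ \emph{orthogonal}, written $p \perp q$, if $p \leq q^\perp$.

\begin{lemma}\label{lem:disjoint}
  If the two coprojections $N \emb N \oplus N$ are equal, then $N \simeq 0$.
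\end{lemma}
\begin{proof}
  Let $N^n$ be the sum of $n$ copies of $N$, and let $c_n \colon N^n \emb L$, for $n \geq 1$, be a colimit of the embeddings $\id \oplus o \colon N^n \emb N^{n+1}$.
  The hypothesis says that $\id_N \oplus o = o \oplus \id_N$.
  Applying it $n$ times gives $\id_{N^n} \oplus o = o \oplus \id_{N^n}$.
  In terms of the coprojections of $N \oplus N^n$, we therefore have $c_1 = c_{n+1} \circ i_1$ and $c_n = c_{n+1} \circ i_2$.
  By~\eqref{eq:complement}, every $c_n$ factors through $c_1^\perp$.
  Since $c_1^\perp$ is monic, these factorisations form a cocone, and so $\id_L$ factors through $c_1^\perp$.
  Thus $c_1^\perp$ is invertible, and its complementary object $N$ is zero by Lemma~\ref{lem:monic}.
\end{proof}

Because $I$ is separating, it follows that every nonzero object has a state.

\section*{Subobjects}

An ortholattice is \emph{orthomodular} if $r \leq p$ and $p \wedge r^\perp = 0$ imply $r=p$.
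In that case $r \leq p$ implies $r \vee (p \wedge r^\perp) = p$ and $(r \vee p^\perp) \wedge p = r$, and every chain generates a Boolean subalgebra.

\begin{lemma}\label{lem:lattice}
  Let $H$ be an object.
  \begin{enumerate}
    \item[(a)] Every embedding into $H$ is an equaliser.
    \item[(b)] $\Sub(H)$ is an orthomodular lattice. Its atoms are the subobjects represented by states, and each element is the join of the atoms below it.
    \item[(c)] Composition with $g \colon M \emb H$ is an order isomorphism from $\Sub(M)$ onto the interval $[0,g]$. It preserves joins, and it preserves and reflects orthogonality.
    \item[(d)] Two embeddings $H \emb K$ are equal if they agree on a family of subobjects with join $1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $N \emb H$ lies below both $f = u \circ i_1$ and $f^\perp$, say $u \circ i_1 \circ a = u \circ i_2 \circ b$.
  Then the monomorphism $u \circ (a \oplus b)$ has equal composites with the two coprojections of $N \oplus N$, so $N \simeq 0$ by Lemma~\ref{lem:disjoint}.
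  Hence $f \wedge f^\perp = 0$.

  In particular, the equaliser of $i_1,i_2 \colon B \emb B \oplus B$ is $o$.
  By (E), the coprojection $\id_A \oplus o \colon A \emb A \oplus B$ is then an equaliser of $\id_A \oplus i_1$ and $\id_A \oplus i_2$.
  This proves (a).

  If $f$ is an equaliser of $k$ and $l$, and $e$ is an equaliser of $k \circ g$ and $l \circ g$, then $g \circ e$ is the meet of $f$ and $g$.
  Complementation provides joins, so $\Sub(H)$ is an ortholattice.
  If $f = g \circ h$ and $g \wedge f^\perp = 0$, then $g \circ h^\perp = 0$ by~\eqref{eq:complement}, so $h$ is invertible by Lemma~\ref{lem:monic}.
  This is orthomodularity.
  States are atoms because $I$ is simple, and every nonzero subobject lies above a state.
  If all states below $p$ lie below $q$, then no state lies below $p \wedge (p \wedge q)^\perp$, so $p \leq q$ by orthomodularity.
  This proves (b), and shows that $\Sub(H)$ is a set.

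  The order isomorphism in (c) exists because $g$ is monic, and a join in the interval $[0,g]$ of a lattice is a join in the whole lattice.
  Hence $(g \circ h) \vee (g \circ h^\perp) = g$.
  Together with~\eqref{eq:complement} and orthomodularity this gives $g \circ h^\perp = g \wedge (g \circ h)^\perp$, which proves the claim about orthogonality.
  In (d), the equaliser of the two embeddings is an upper bound of the family, and so is invertible.
\end{proof}

By simplicity, every embedding $I \emb I$ is invertible.
These \emph{phases} form a group $T$, which is abelian since $I$ is a monoidal unit.
Two states represent the same atom exactly when they differ by a phase.
A \emph{basis} of $H$ is a family of pairwise orthogonal states with join~$1$.
By induction and Lemma~\ref{lem:lattice}(c), the $n$ coprojections of $I^n = I \oplus \cdots \oplus I$ form a basis.

\begin{lemma}\label{lem:finitebasis}
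  Let $e_1,\ldots,e_n$ be a basis of $H$, and let $y_1,\ldots,y_n$ be pairwise orthogonal states of $K$.
  There is a unique embedding $f \colon H \emb K$ with $f \circ e_k = y_k$ for all $k$.
  It represents the subobject $y_1 \vee \cdots \vee y_n$.
\end{lemma}
\begin{proof}
  Uniqueness and the last claim follow from parts (d) and (c) of Lemma~\ref{lem:lattice}.
  For the coprojections of $I^n$, existence follows by induction.
  Indeed, if $u \circ i_1 \colon I^{n-1} \emb K$ is the embedding for $y_1,\ldots,y_{n-1}$, then $y_n$ is orthogonal to it, so $y_n = u \circ i_2 \circ b$ for some $b$, and we take $u \circ (\id \oplus b)$.
  Applying this to $e_1,\ldots,e_n$ gives an invertible embedding $I^n \emb H$, and the general case follows.
\end{proof}

\section*{Covering}

We need three facts about the product.
First, the distributor carries $i_k \otimes \id$ to $i_k$, so that $(p \otimes \id)^\perp = p^\perp \otimes \id$.
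Together with the symmetry of $\otimes$, this shows that
\begin{equation}\label{eq:orthogonal}
  p \perp q \quad\Longrightarrow\quad p \otimes r \perp q \otimes r' \ \text{ and }\ r \otimes p \perp r' \otimes q
\end{equation}
for any subobjects $r,r'$ of a common object.
Second, for a state $y$ of $K$, the map $p \mapsto p \otimes y$ is composition with an embedding $H \simeq H \otimes I \emb H \otimes K$.
It therefore preserves joins, and so does $p \mapsto y \otimes p$.
Third, no state $w$ of $H \otimes K$ is orthogonal to all product states.
Otherwise Lemma~\ref{lem:lattice}(a) would exhibit $w^\perp$ as the equaliser of two embeddings that agree on product states, and (S) would give $w^\perp = 1$.

The next lemma says that projecting onto an invariant summand preserves fixed points.

\begin{lemma}\label{lem:fixed}
  Let $u$ be an automorphism of $H$, and let $e$ be the equaliser of $u$ and $\id_H$.
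  If $u$ maps the subobject $p$ onto itself, then $(e \vee p^\perp) \wedge p \leq e$.
\end{lemma}
\begin{proof}
  We may assume that $H = A \oplus B$ and $p = i_1$.
  The automorphism $u$ also maps $p^\perp = i_2$ onto itself, so $u \circ i_k = i_k \circ u_k$ for automorphisms $u_1$ of $A$ and $u_2$ of $B$.
  Then $u = u_1 \oplus u_2$ by Lemma~\ref{lem:lattice}(d).
  By (E) we have $e = e_1 \oplus e_2$, where $e_k$ is the equaliser of $u_k$ and the identity.
  Thus $e = (i_1 \circ e_1) \vee (i_2 \circ e_2)$, and
  \[
    (e \vee p^\perp) \wedge p = \big((i_1 \circ e_1) \vee p^\perp\big) \wedge p = i_1 \circ e_1 \leq e. \qedhere
  \]
\end{proof}

We apply this to the exchange of two copies of a system.
Two copies of the same state are fixed by the exchange, and hence so is everything in their projection.
This leaves the projection no room for two orthogonal states.

\begin{proposition}\label{prop:covering}
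  If $v$ is a state and $p$ is a subobject of $H$, then $(v \vee p^\perp) \wedge p$ is zero or an atom.
\end{proposition}
\begin{proof}
  Suppose not.
  By Lemma~\ref{lem:lattice}(b), there are orthogonal states $x$ and $y$ below $(v \vee p^\perp) \wedge p$.
  Let $s$ be the symmetry of $H \otimes H$, and let $e$ be the equaliser of $s$ and the identity.
  By naturality, $s$ maps $p \otimes p$ onto itself.
  Since the symmetry of $I \otimes I$ is the identity, naturality also gives $s \circ (x \otimes y) = y \otimes x$ and $v \otimes v \leq e$.

  Put $m = e \vee (p \otimes p)^\perp$.
  By~\eqref{eq:orthogonal}, both $p^\perp \otimes v$ and $x \otimes p^\perp$ lie below $m$.
  Therefore
  \begin{align*}
    x \otimes v &\leq (v \vee p^\perp) \otimes v = (v \otimes v) \vee (p^\perp \otimes v) \leq m, \\
    x \otimes y &\leq x \otimes (v \vee p^\perp) = (x \otimes v) \vee (x \otimes p^\perp) \leq m.
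  \end{align*}
  Now Lemma~\ref{lem:fixed} gives $x \otimes y \leq m \wedge (p \otimes p) \leq e$, which means that $x \otimes y = y \otimes x$.
  But these two states are orthogonal by~\eqref{eq:orthogonal}, a contradiction.
\end{proof}

\begin{corollary}\label{cor:modular}
  A join of $n$ states has a basis of at most $n$ elements.
  If $H$ has a basis of $n$ elements, then $\Sub(H)$ is modular of height $n$, and every family of pairwise orthogonal states of $H$ extends to a basis of $n$ elements.
\end{corollary}
\begin{proof}
  If a state $v$ does not lie below $r$, then $w = (v \vee r) \wedge r^\perp$ is an atom orthogonal to $r$ with $r \vee w = r \vee v$.
  The first claim follows by induction.
  Any $q$ between $r$ and $r \vee v$ equals $r \vee (q \wedge r^\perp)$ with $q \wedge r^\perp \leq w$, so $r \vee v$ covers $r$.
  This is the \emph{covering law}.
  As every element is a join of atoms, $\Sub(H)$ is upper semimodular, and by self-duality also lower semimodular.
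  Such a lattice with a maximal chain of length $n$ is modular, and all its maximal chains have length $n$~\cite[Chapter~3]{crawleydilworth}.
  It remains to note that the partial joins of a finite basis form a maximal chain, and that a finite orthogonal family whose join is not $1$ can be enlarged.
\end{proof}

\section*{Scalars}

From here through Theorem~\ref{thm:main} we also assume (Q).
The join of two distinct atoms is isomorphic to $I \oplus I$ by Corollary~\ref{cor:modular} and Lemma~\ref{lem:finitebasis}, so it now contains a third atom.

A \emph{Hermitian space} over a division ring $\FF$ with involution is a right vector space with a form that is linear in its second argument, satisfies $\inprod{\xi}{\eta}^* = \inprod{\eta}{\xi}$, and is anisotropic: $\inprod{\xi}{\xi} \neq 0$ for $\xi \neq 0$.
We use two classical theorems.
The Birkhoff--von Neumann theorem says that a modular ortholattice of finite height $n \geq 4$, in which the join of two distinct atoms always contains a third, is isomorphic to the ortholattice of subspaces of an $n$-dimensional Hermitian space; see~\cite{birkhoffvonneumann} or~\cite[Section~34]{maedamaeda}.
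The fundamental theorem of projective geometry says that in dimension at least three every automorphism of the lattice of subspaces is induced by a semilinear bijection~\cite[Chapter~III]{baer}.

\begin{notation}
  Let $Z = I^3$, with basis $e_1,e_2,e_3$.
  Fix an isomorphism $\theta$ from $\Sub(I^2 \oplus Z)$ to the ortholattice of subspaces of a five-dimensional Hermitian space over some $\FF$.
  That space is the orthogonal sum of the plane $\mathcal P = \theta(i_1)$ and of $\mathcal Z = \theta(i_2)$.
  For a subobject $p$ of $Z$ we shorten $\theta(i_2 \circ p)$ to $\theta(p)$.
  Fix a nonzero $\varepsilon \in \theta(e_1)$, and put $c = \inprod{\varepsilon}{\varepsilon}$.
  After multiplying the form on the left by $c^{-1}$ and replacing the involution by $\lambda \mapsto c^{-1} \lambda^* c$, we may assume that $\varepsilon$ is a \emph{unit vector}, meaning that $\inprod{\varepsilon}{\varepsilon}=1$.
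\end{notation}

The plane $\mathcal P$ serves as a reference that removes the ambiguity in the fundamental theorem.

\begin{lemma}\label{lem:representation}
  There is a homomorphism $\pi$ from $\Aut(Z)$ to the group of form-preserving linear bijections of $\mathcal Z$ such that $\theta(u \circ p) = \pi(u)\theta(p)$ for all $p \in \Sub(Z)$.
  If $u \circ x = x$ for a state $x$, then $\pi(u)$ is the identity on $\theta(x)$.
\end{lemma}
\begin{proof}
  An additive map that preserves each line of a space of dimension at least two has the form $\xi \mapsto \xi\lambda$ for a single scalar $\lambda$, as one sees by comparing $\xi$, $\eta$, and $\xi+\eta$ for independent $\xi$ and $\eta$.

  The automorphism $\id \oplus u$ of $I^2 \oplus Z$ induces an automorphism of the ortholattice of subspaces that fixes each line of $\mathcal P$.
  Choose a semilinear bijection $G$ that induces it.
  By the previous remark we can rescale $G$ to be the identity on $\mathcal P$, and this determines $G$ uniquely.
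  Then $G$ is linear.
  It preserves orthogonality, so it restricts to a bijection $\pi(u)$ of $\mathcal Z$, and uniqueness makes $\pi$ a homomorphism.
  Given $\xi,\eta \in \mathcal Z$, choose $\alpha,\beta \in \mathcal P$ with $\inprod{\alpha}{\beta} = -\inprod{\xi}{\eta}$.
  Then $\alpha + \xi \perp \beta + \eta$, hence $\alpha + G\xi \perp \beta + G\eta$, and hence $\inprod{G\xi}{G\eta} = \inprod{\xi}{\eta}$.

  If $u \circ x = x$, then $\id \oplus u$ fixes every subobject below $\id_{I^2} \oplus x$.
  So $G$ preserves each line of $\mathcal P + \theta(x)$, and must be the identity there.
\end{proof}

Any two embeddings $j,j' \colon M \emb Z$ differ by an automorphism of $Z$.
Indeed, $M$ has a finite basis, its two images extend to bases of $Z$ with three elements by Corollary~\ref{cor:modular}, and Lemma~\ref{lem:finitebasis} gives an automorphism $u$ with $u \circ j = j'$.
In particular, each state of $Z$ has the form $x = u \circ e_1$, and we set $\widehat{x} = \pi(u)\varepsilon$.
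This does not depend on $u$, by Lemma~\ref{lem:representation}.
The unit vector $\widehat x$ spans $\theta(x)$, and $\widehat{u \circ x} = \pi(u)\widehat x$ for every automorphism $u$.
Note that every line of $\mathcal Z$ therefore contains a unit vector.

\begin{proposition}\label{prop:sphere}
  The map $x \mapsto \widehat x$ is a bijection from the states of $Z$ to the unit vectors of $\mathcal Z$.
\end{proposition}
\begin{proof}
  Suppose $\widehat x = \widehat y$, so that $x$ and $y$ represent the same atom.
  Extend $x$ to a basis $x,x_2,x_3$, and let $u$ be the automorphism that takes it to the basis $y,x_2,x_3$.
  Then $\pi(u)$ fixes a basis of $\mathcal Z$, so $u$ maps every subobject of $Z$ onto itself.
  The equaliser $e$ of $u$ and $\id_Z$ lies above $x_2$.
  Let $p$ be a third atom below $x \vee x_2$.
  It is not orthogonal to $x_2$, so $x_2 \vee p^\perp = 1$, and Lemma~\ref{lem:fixed} gives $p \leq e$.
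  Thus $x \leq x_2 \vee p \leq e$, and $y = u \circ x = x$.

  For surjectivity, observe that $2 = \inprod{\widehat e_1 + \widehat e_2}{\widehat e_1 + \widehat e_2}$ is nonzero.
  The \emph{reflection} in a line is the linear map that is $-1$ on the line and $1$ on its orthogonal complement.
  If $\xi$ and $\eta$ are orthogonal unit vectors, then the reflection in the line through $\xi - \eta$ exchanges them.
  The automorphism of $Z$ that exchanges $e_1$ and $e_2$ and fixes $e_3$ is sent by $\pi$ to the reflection in the line through $\widehat e_1 - \widehat e_2$.
  The image of $\pi$ is transitive on lines, so it contains all reflections.
  Given a unit vector $\xi$, choose a state $y$ with $\theta(y) \perp \xi$.
  Some $\pi(u)$ exchanges $\widehat y$ and $\xi$, and then $\xi = \widehat{u \circ y}$.
\end{proof}

\section*{Vectors}

We now transfer the linear structure from $Z$ to an arbitrary object $H$.
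A \emph{chart} on a subobject $m \colon M \emb H$ is an embedding $j \colon M \emb Z$.
For a state $x = m \circ x'$ below $m$, write $x^j = \widehat{j \circ x'}$.
By Proposition~\ref{prop:sphere}, this is a bijection from the states below $m$ to the unit vectors of $\theta(j)$.
Any three states lie in a common chart, by Corollary~\ref{cor:modular} and Lemma~\ref{lem:finitebasis}.

Two charts that contain $x_1,\ldots,x_n$ restrict to charts on $x_1 \vee \cdots \vee x_n$, and there they differ by an automorphism of $Z$.
Hence a linear relation $\sum_k x_k^j \lambda_k = 0$ that holds in one of them holds in both.
For the same reason the scalar
\[
  \inprod{x}{y} = \inprod{x^j}{y^j}
\]
does not depend on the chart.
It vanishes exactly when $x \perp y$, and it is preserved by all embeddings.

\begin{notation}
  For a state $x$ of $H$, let $\ket x$ be the function $t \mapsto \inprod{t}{x}$ on the set of states of $H$.
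  Let $\mathcal H$ be the right vector space spanned by these functions.
  Likewise $\mathcal K$ is the space obtained from $K$.
\end{notation}

\begin{proposition}\label{prop:hermitian}
  The space $\mathcal H$ is Hermitian, each of its lines contains a unit vector, and $x \mapsto \ket x$ is a bijection from the states of $H$ to the unit vectors of $\mathcal H$.
  Each embedding $f \colon H \emb K$ induces a form-preserving linear map $\Phi(f) \colon \mathcal H \to \mathcal K$ with $\Phi(f)\ket x = \ket{f \circ x}$.
  For each subobject $p$ of $H$, the space $\mathcal H$ is the orthogonal sum of the ranges of $\Phi(p)$ and $\Phi(p^\perp)$.
\end{proposition}
\begin{proof}
  Define the form of $\sum_k \ket{x_k}\lambda_k$ and $\sum_l \ket{y_l}\mu_l$ to be $\sum_{k,l} \lambda_k^* \inprod{x_k}{y_l} \mu_l$.
  This expression is Hermitian, and it depends on the second sum only through the function that the sum defines.
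  Hence it is well defined.

  Let $w \leq x \vee y$ be states.
  If $x^j\lambda + y^j\mu = w^j\nu$ in one chart, then the same relation holds in a chart on $x \vee y \vee t$ for any state $t$.
  Pairing it with the vector of $t$ shows that
  \begin{equation}\label{eq:relation}
    x^j\lambda + y^j\mu = w^j\nu \quad\Longrightarrow\quad \ket x \lambda + \ket y \mu = \ket w \nu .
  \end{equation}
  For given $x,y,\lambda,\mu$ there are always such $w$ and $\nu$, because each line of $\mathcal Z$ contains a unit vector.
  By induction, every nonzero vector of $\mathcal H$ has the form $\ket w \nu$.
  Its form with itself is $\nu^*\nu \neq 0$, so $\mathcal H$ is anisotropic.
  If $\nu^*\nu = 1$, then $w^j\nu = x^j$ for some state $x$, and $\ket w \nu = \ket x$ by~\eqref{eq:relation}.
  If $\ket x = \ket y$, then $\inprod{x}{y}=1$, so $x^j - y^j$ is orthogonal to itself, and $x=y$.

  The assignment $\sum_k \ket{x_k}\lambda_k \mapsto \sum_k \ket{f \circ x_k}\lambda_k$ preserves the form, and is therefore well defined by anisotropy.

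  Finally, let $v$ be a state of $H$, and put $x = (v \vee p^\perp) \wedge p$ and $y = (v \vee p) \wedge p^\perp$.
  Each is zero or an atom by Proposition~\ref{prop:covering}.
  Computing in the Boolean algebra generated by the chain $x \leq p \leq y^\perp$ gives
  \[
    v \leq (v \vee p^\perp) \wedge (v \vee p) = (x \vee p^\perp) \wedge (y \vee p) = x \vee y .
  \]
  A chart on $x \vee y$ and~\eqref{eq:relation} now express $\ket v$ as the sum of a vector in the range of $\Phi(p)$ and a vector in the range of $\Phi(p^\perp)$.
\end{proof}

Thus $\Phi(H) = \mathcal H$ defines a functor on $\cat E$.
It is faithful because $I$ is separating.
Call a field with involution \emph{Pythagorean} if for every $\lambda$ there is $\nu \neq 0$ with $1 + \lambda^*\lambda = \nu^*\nu$.

\begin{lemma}\label{lem:field}
  The division ring $\FF$ is commutative and Pythagorean.
\end{lemma}
\begin{proof}
  For a state $x$ of $I \oplus I$ write $\ket x = \ket{i_1}x_1 + \ket{i_2}x_2$.
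  Tensoring with a state is composition with an embedding, and so acts linearly.
  Expanding $x \otimes y$ in its two factors, in either order, gives
  \[
    \sum_{k,l} \ket{i_k \otimes i_l}\, y_l x_k = \ket{x \otimes y} = \sum_{k,l} \ket{i_k \otimes i_l}\, x_k y_l .
  \]
  The four vectors $\ket{i_k \otimes i_l}$ are orthonormal by~\eqref{eq:orthogonal}, so all coordinates of states of $I \oplus I$ commute with each other.
  For any $\lambda \in \FF$ we can write $\ket{i_1} + \ket{i_2}\lambda = \ket x \nu$ with $\nu \neq 0$.
  Then $\lambda = x_2 x_1^{-1}$, which proves commutativity, and $1 + \lambda^*\lambda = \nu^*\nu$.
\end{proof}

\section*{Equivalence}

At this point the argument of Heunen and Kornell~\cite{heunenkornell} can take over.
Its first step does not use (Q).

\begin{lemma}\label{lem:complete}
  Each lattice $\Sub(H)$ is complete, each object has a basis, and each set indexes a basis of some object.
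  Lemma~\ref{lem:finitebasis} holds for bases of any cardinality.
\end{lemma}
\begin{proof}
  A directed family of subobjects of $H$ has a colimit, which comes with an embedding into $H$.
  This embedding factors through any upper bound $q$ of the family, because the factorisations through the monomorphism $q$ form a cocone.
  So $\Sub(H)$ has directed joins as well as finite ones, and is complete.
  A maximal family of pairwise orthogonal states is a basis, as no state lies below the complement of its join.

  Let $(e_a)_{a \in A}$ be a basis of $H$, and let $(y_a)_{a \in A}$ be pairwise orthogonal states of $K$.
  By the previous paragraph, $H$ is the colimit of the finite joins of the $e_a$.
  Lemma~\ref{lem:finitebasis} gives embeddings of these joins into $K$, which are compatible by uniqueness.
  They induce $f \colon H \emb K$ with $f \circ e_a = y_a$.
  The other claims of Lemma~\ref{lem:finitebasis} again follow from Lemma~\ref{lem:lattice}.

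  Given a set $A$, choose for each finite $R \subseteq A$ an object with a basis indexed by $R$.
  The embeddings that match basis elements with the same index form a directed diagram.
  Its colimit has pairwise orthogonal states indexed by $A$, and these are a basis of their join.
\end{proof}

Sol\`er's Theorem reads as follows; see~\cite{soler} or~\cite[Theorem~1.3]{holland}.
Suppose that a Hermitian space contains an infinite orthonormal sequence and equals $Y^\perp + Y^{\perp\perp}$ for each of its subsets $Y$.
Then its division ring is $\RR$, $\CC$, or the quaternions, with the usual involution, and the space is a Hilbert space.

\begin{proposition}\label{prop:hilbert}
  The field $\FF$ is $\RR$ or $\CC$ with the usual involution, each $\mathcal H$ is a Hilbert space, and each basis of $H$ is an orthonormal basis of $\mathcal H$.
\end{proposition}
\begin{proof}
  Let $Y \subseteq \mathcal H$.
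  To compute $Y^\perp$ we may assume that $Y$ consists of unit vectors, and so is a set of states; let $p$ be their join.
  A state is orthogonal to $Y$ exactly when it lies below $p^\perp$.
  Hence $Y^\perp$ is the range of $\Phi(p^\perp)$, and $Y^{\perp\perp}$ contains the range of $\Phi(p)$.
  By Proposition~\ref{prop:hermitian}, $\mathcal H = Y^\perp + Y^{\perp\perp}$.
  In particular, $Y^\perp = 0$ if $Y$ is a basis of $H$.

  Sol\`er's Theorem thus applies to each object with an infinite basis, and such objects exist by Lemma~\ref{lem:complete}.
  Lemma~\ref{lem:field} excludes the quaternions.
  If $H$ has a basis of $n$ elements, then $\mathcal H$ is $\FF^n$ with its standard inner product.
\end{proof}

\begin{theorem}\label{thm:equivalence}
  The functor $\Phi$ is an equivalence from $\cat E$ to the category of Hilbert spaces over $\FF$ and linear isometries.
  It restricts to an equivalence $\cat U \to \cat{Unitary}_\FF$.
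\end{theorem}
\begin{proof}
  We know that $\Phi$ is faithful.
  It is essentially surjective because bases of every cardinality occur.
  Let $G \colon \mathcal H \to \mathcal K$ be a linear isometry, and let $(e_a)$ be a basis of $H$.
  Then $G\ket{e_a} = \ket{y_a}$ for pairwise orthogonal states $y_a$ of $K$.
  Lemma~\ref{lem:complete} gives an embedding $f$ with $f \circ e_a = y_a$.
  The isometries $\Phi(f)$ and $G$ agree on an orthonormal basis, so $\Phi$ is full.
  An equivalence restricts to an equivalence between the groupoids of invertible morphisms, and Lemma~\ref{lem:monic} completes the proof.
\end{proof}

\section*{Tensor products}

A \emph{rig equivalence} is an equivalence that is strong symmetric monoidal for both $\oplus$ and $\otimes$, compatibly with the natural isomorphisms in (R).

\begin{lemma}\label{lem:tensor}
  There are unitaries
  \[
    \mathcal H \oplus \mathcal K \to \Phi(H \oplus K)
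    \qquad\text{and}\qquad
    \mathcal H \otimes \mathcal K \to \Phi(H \otimes K),
  \]
  natural in $H$ and $K$.
  The first has components $\Phi(i_1)$ and $\Phi(i_2)$, and the second takes $\ket x \otimes \ket y$ to $\ket{x \otimes y}$.
\end{lemma}
\begin{proof}
  The first map is unitary by Proposition~\ref{prop:hermitian}.
  For the second, let $x,x'$ be states of $H$ and let $y,y'$ be states of $K$.
  The vector $\ket{x'} - \ket x \inprod{x}{x'}$ is zero or a multiple of $\ket{x''}$ for a state $x'' \perp x$.
  Tensoring with $y'$ is linear, and $x'' \otimes y' \perp x \otimes y$ by~\eqref{eq:orthogonal}.
  Since tensoring with $x$ preserves the form,
  \[
    \inprod{x \otimes y}{x' \otimes y'} = \inprod{x \otimes y}{x \otimes y'}\inprod{x}{x'} = \inprod{y}{y'}\inprod{x}{x'} .
  \]
  So the assignment extends to a linear isometry on $\mathcal H \otimes \mathcal K$.
  Its range is closed.
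  It is surjective because no state of $H \otimes K$ is orthogonal to all product states.
  Naturality follows from $(f \oplus g) \circ i_1 = i_1 \circ f$, from $(f \oplus g) \circ i_2 = i_2 \circ g$, and from $(f \otimes g) \circ (x \otimes y) = (f \circ x) \otimes (g \circ y)$.
\end{proof}

\begin{theorem}\label{thm:main}
  A groupoid satisfies \textup{(R), (S), (E), (C),} and \textup{(Q)} if and only if it is rig equivalent to $\cat{Unitary}_\RR$ or $\cat{Unitary}_\CC$.
  The complex case occurs exactly when $I$ has more than two automorphisms.
\end{theorem}
\begin{proof}
  The axioms hold in both groupoids and are invariant under rig equivalence.
  Conversely, equip the equivalence of Theorem~\ref{thm:equivalence} with the unitaries of Lemma~\ref{lem:tensor}, the unitary $\FF \to \Phi(I)$ that takes $1$ to $\ket{\id_I}$, and the equality $\Phi(0)=0$.

  The coherence diagrams consist of unitaries, so it is enough to check them on vectors built from states by coprojections and tensor products.
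  The associator, unitors, and symmetry of $\otimes$ are natural with respect to embeddings.
  Hence they send $(x \otimes y) \otimes w$ to $x \otimes (y \otimes w)$, send $\id_I \otimes x$ and $x \otimes \id_I$ to $x$, and send $x \otimes y$ to $y \otimes x$.
  Coprojections are sums of identities and copies of $o$, so naturality likewise shows that the associator, unitors, and symmetry of $\oplus$ carry each coprojection to the corresponding one.
  The distributor sends $(i_k \circ x) \otimes y$ to $i_k \circ (x \otimes y)$.
  The structure maps of $\cat{Unitary}_\FF$ are given by the same formulas, and the diagrams for $0 \otimes K \simeq 0$ involve only zero spaces.
  So all the diagrams commute.

  The last claim holds because the automorphisms of $I$ correspond to the scalars of modulus one.
\end{proof}

This also characterises isometries.
Let $\cat C$ be a locally small rig category in which $0$ is initial.
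Suppose that each morphism has the form $u \circ i_1$ for an isomorphism $u \colon A \oplus B \to H$, and that $u$ is unique up to an isomorphism on the summand $B$.
Then $(B,u) \mapsto u \circ i_1$ identifies $\cat C$ with the rig category of embeddings of its groupoid of isomorphisms.
So $\cat C$ is rig equivalent to the category of real or of complex Hilbert spaces and linear isometries exactly when its morphisms satisfy (S), (E), (C), and (Q).

\section*{Permutations}

For an abelian group $T$, let $\cat{Perm}_T$ be the groupoid of sets with a free $T$-action and equivariant bijections.
Its morphisms may be viewed as permutation matrices whose nonzero entries lie in $T$.
It is a rig groupoid under disjoint union and the balanced product $X \times_T Y$.
Its embeddings are the equivariant injections, whose equalisers and directed colimits are computed as for sets.
Hence it satisfies every axiom except (Q).
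It turns out that nothing lies between these classical models and quantum theory.

\begin{theorem}\label{thm:classical}
  A groupoid satisfies \textup{(R), (S), (E),} and \textup{(C)} if and only if it is rig equivalent to $\cat{Unitary}_\RR$, to $\cat{Unitary}_\CC$, or to $\cat{Perm}_T$ for an abelian group $T$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, it remains to treat a model in which (Q) fails.
  Then $I \oplus I$ has just two atoms, and they are orthogonal.
  The join of two distinct atoms of any object is isomorphic to $I \oplus I$, so distinct atoms are always orthogonal.

  Let $T$ be the group of phases, and let $\Psi(H)$ be the set of states of $H$.
  The action of $T$ on $\Psi(H)$ is free because states are monic, and its orbits are the atoms.
  Any set of representatives for the orbits is thus a basis.
  By Lemma~\ref{lem:complete}, embeddings $H \emb K$ correspond bijectively to equivariant injections $\Psi(H) \to \Psi(K)$, and every free $T$-set occurs.
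  So $\Psi$ is an equivalence $\cat U \to \cat{Perm}_T$.

  A state of $H \oplus K$ that is not below $i_1$ is orthogonal to every state below $i_1$, and hence lies below $i_2$.
  Therefore $\Psi(H \oplus K)$ is the disjoint union of $\Psi(H)$ and $\Psi(K)$.
  For a phase $z$ we have $(x \circ z) \otimes y = (x \otimes y) \circ z = x \otimes (y \circ z)$, so the product of states defines an equivariant map $\Psi(H) \times_T \Psi(K) \to \Psi(H \otimes K)$ of free $T$-sets.
  It is injective on orbits by~\eqref{eq:orthogonal}, and hence injective.
  It is surjective because a state outside its image would be orthogonal to all product states.
  The formulas in the proofs of Lemma~\ref{lem:tensor} and Theorem~\ref{thm:main} give naturality and coherence.
\end{proof}

\section*{Finite dimensions}

Quantum circuits act on finite-dimensional spaces, where (C) fails.
We replace it by the following two axioms.
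\begin{enumerate}
  \item[(F)]
    Every object is isomorphic to $I^n$ for some $n \geq 0$.

  \item[(M)]
    For states $x$ and $x'$ of $I \oplus I$, write $x' \preceq x$ if there are states $y$ and $w$ of $I \oplus I$ with $(y \oplus \id_I) \circ x = (\id_I \oplus w) \circ x'$.
    Every increasing sequence for $\preceq$ has a least upper bound.
\end{enumerate}
Informally, $x' \preceq x$ says that $x'$ arises from $x$ by moving part of the first branch to the second.
For a Pythagorean field $\FF$, let $\cat{FUnitary}_\FF$ be the rig groupoid of finite-dimensional Hermitian spaces that admit an orthonormal basis, and form-preserving linear bijections.

\begin{theorem}\label{thm:pythagorean}
  A groupoid satisfies \textup{(R), (S), (E), (Q),} and \textup{(F)} if and only if it is rig equivalent to $\cat{FUnitary}_\FF$ for a Pythagorean field $\FF$.
\end{theorem}
\begin{proof}
  Let $\FF$ be Pythagorean.
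  By induction on $n$, each nonzero $\xi \in \FF^n$ satisfies $\inprod{\xi}{\xi} = \nu^*\nu$ for some $\nu \neq 0$.
  So $\FF^n$ is anisotropic, and the Gram--Schmidt process gives each subspace an orthonormal basis.
  The embeddings of $\cat{FUnitary}_\FF$ are therefore all the form-preserving linear maps, and the five axioms hold just as they do over $\RR$.

  For the converse, we first prove Lemma~\ref{lem:disjoint} without (C).
  Suppose that the coprojections of $N \oplus N$ coincide for a nonzero object $N$.
  By (F), $N$ has a state $t$.
  Since $t \oplus t$ is monic, the coprojections of $I \oplus I$ coincide.
  Any two states $x,y$ of the same object then satisfy
  \[
    i_1 \circ x = (x \oplus y) \circ i_1 = (x \oplus y) \circ i_2 = i_2 \circ y .
  \]
  The right-hand side does not depend on $x$, and $i_1$ is monic, so each object has at most one state.
  This contradicts (Q).

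  All results through Lemma~\ref{lem:field} are now available.
  By (F) and Proposition~\ref{prop:hermitian}, each object has a finite basis that is an orthonormal basis of its Hermitian space.
  The proofs of Theorem~\ref{thm:equivalence}, Lemma~\ref{lem:tensor}, and Theorem~\ref{thm:main} then apply, with Lemma~\ref{lem:finitebasis} in the place of Lemma~\ref{lem:complete}.
  No topology is needed, because every proper subspace of a finite-dimensional Hermitian space has a nonzero orthogonal complement.
\end{proof}

\begin{theorem}\label{thm:finite}
  A groupoid satisfies \textup{(R), (S), (E), (Q), (F),} and \textup{(M)} if and only if it is rig equivalent to $\cat{FUnitary}_\RR$ or $\cat{FUnitary}_\CC$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:pythagorean}, we must decide when $\cat{FUnitary}_\FF$ satisfies (M).
  Let $\FF_0$ be the field fixed by the involution, and let $P = \{c^*c \mid c \in \FF\}$.
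  This subset of $\FF_0$ contains all squares of $\FF_0$.
  It is closed under sums, products, and inverses of nonzero elements, and $P \cap -P = \{0\}$.
  Order $\FF_0$ by $a \leq b$ if $b - a \in P$.

  In coordinates, the equation in (M) reads $(y_1x_1,\, y_2x_1,\, x_2) = (x_1',\, w_1x_2',\, w_2x_2')$.
  It implies $x_1^*x_1 - (x_1')^*x_1' = c^*c$ with $c = y_2x_1$.
  Conversely, given such a $c$, the equation is solved by $y = (x_1',c)/x_1$ and $w = (c,x_2)/x_2'$.
  If a denominator vanishes, then so does its numerator, and that state may be chosen arbitrarily.
  So $x \mapsto x_1^*x_1$ is a surjection onto the interval $[0,1]$ of $\FF_0$ that preserves and reflects order.
  Thus (M) says that increasing sequences have suprema in $[0,1]$, which is true for $\RR$ and $\CC$.

  Assume (M); what remains is a version of DeMarr's theorem~\cite{demarr}, which we prove directly.
  Let $r$ be the supremum in $[0,1]$ of an increasing sequence $(r_n)$, and let $b$ be any upper bound in $\FF_0$.
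  Put $c = (1+b)^{-1}$, and let $s$ be the supremum of $(cr_n)$ in $[0,1]$.
  Both $c$ and $cb$ lie in $[0,1]$, so $s \leq c$ and $s \leq cb$.
  Then $s/c$ is an upper bound of $(r_n)$ in $[0,1]$, whence $r \leq s/c \leq b$.
  So $r$ is the supremum in $\FF_0$.
  Translations and multiplications by nonzero elements of $P$ are order automorphisms, and therefore every bounded increasing sequence in $\FF_0$ has a supremum.

  Given $a \in \FF_0$, put $b = 2a/(1+a^2)$.
  Then $t = 1-b^2 = \big((1-a^2)/(1+a^2)\big)^2$ lies in $[0,1]$.
  The classical square root iteration $r_0 = 0$, $r_{n+1} = (t + r_n^2)/2$ is increasing and stays in $[0,1]$, by induction; let $r$ be its supremum.
  An upper bound of all $r_n^2$ bounds all $r_mr_n$, hence all $r_mr$, and hence $r^2$.
  Thus $r^2 = \sup_n r_n^2 = 2r - t$, so $(1-r)^2 = b^2$ and $b = \pm(1-r)$.
  It follows that $a$ or $-a$ lies in $P$.
  So $\FF_0$ is a totally ordered field in which bounded increasing sequences have suprema, and is therefore $\RR$.
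  Since $\FF$ has degree at most two over $\FF_0$, it is $\RR$, or $\CC$ with complex conjugation.
\end{proof}

\end{document}
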